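\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\bb{\mathbf{b}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Po}{Po}

\title[Triangle packings and Tuza's constant in random graphs]{Nearly Perfect Triangle Packings and the Constant in Tuza's Conjecture for Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu(G)$ and $\tau(G)$ be the triangle packing and covering numbers of $G$. Suppose that an edge of the random graph $G(n,m)$ lies in $d$ triangles on average, where $d$ is a large constant. We show that a largest triangle packing misses only a $(1+o_d(1))e^{-d}$ fraction of the edges. This is optimal, and the previous bounds were of order $d^{-1/2}$. We deduce the conjecture of Bennett, Cushman and Dudek that $\tau\le(3/2+o(1))\nu$ with high probability, for all $m\ge 2.13n^{3/2}$. We also prove that $\tau\le1.7\nu$ with high probability for every $m$. The main tool is an entropy argument that rounds fractional packings with weights at most $1/7$.
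\end{abstract}

\maketitle

\section{Introduction}

Random greedy processes are the standard way to control the triangles of a graph with about $n^{3/2}$ edges. The triangle-free process \cite{Boh} produces large triangle-free subgraphs, and random triangle removal \cite{BFL} produces large families of edge-disjoint triangles. In this paper we show that the random graph contains much larger families of edge-disjoint triangles than those found so far by such processes.

A \emph{triangle packing} of $G$ is a set of edge-disjoint triangles, and $\nu(G)$ is the largest size of one. Let $G(n,m)$ be the uniformly random graph with $n$ vertices and $m$ edges. If $m\sim\frac12\sqrt d\,n^{3/2}$, then the number of triangles on an edge is asymptotically Poisson with mean $d$. When $d\to\infty$, with high probability (w.h.p.) $\nu\sim m/3$. This goes back to Frankl and R\"odl \cite{FR85} and was proved in full by Kahn and Park \cite{KP}. For $d\ge C\log n$ there is even a fractional triangle decomposition, by a recent theorem of Tran \cite{Tran}; see also Joos and Smith \cite{JS}.

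Much less is known for constant $d$. Refining work of Bennett, Dudek and Zerbib \cite{BDZ}, Bennett, Cushman and Dudek \cite{BCD} analysed an online process that leaves a fraction $y(\sqrt d/2)/\sqrt d$ of the edges uncovered. Here $y'=6e^{-y^2}-4$ and $y(0)=0$, so this fraction is about $0.637/\sqrt d$ for large $d$. Kahn and Park \cite{KP} showed that the random greedy packing leaves a fraction $(2d+1)^{-1/2}$. On the other hand, a fraction $e^{-d}$ of the edges lie in no triangle and must be left uncovered. Our main result shows that for large $d$ these edges account for almost all of the loss.

\begin{theorem}\label{thm:main}
Fix $d\ge 11/2$ and let $m\sim\frac12\sqrt d\,n^{3/2}$. Then w.h.p.
\[
\nu(G(n,m))\ge(1-u(d)-o(1))\frac m3,
\]
where
\begin{enumerate}[(i)]
\item $u(d)\le0.54\,(2d+1)^{-1/2}$ for all $d\ge11/2$;
\item $u(d)\le\frac12e^{-d/2}$ for all $d\ge18$;
\item $u(d)\le\big(1+e^{-\Omega(d^{1/3})}\big)e^{-d}$ as $d\to\infty$.
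\end{enumerate}
\end{theorem}

Part (i) comes from a process in the style of Karp and Sipser \cite{KS}. Parts (ii) and (iii) come from a general rounding theorem, which we prove in Section~\ref{sec:round}. The packings themselves are constructed in Section~\ref{sec:pack}.

The motivation for these questions is a conjecture of Tuza. Let $\tau(G)$ be the smallest number of edges that meet every triangle of $G$.

\begin{conjecture}[Tuza \cite{Tuza}]
Every graph satisfies $\tau(G)\le2\nu(G)$.
\end{conjecture}

For general graphs, Haxell's constant $66/23$ \cite{Hax} has recently been lowered to $8/3$ \cite{third}. For random graphs of every density the conjecture was proved independently in \cite{BCD} and \cite{KP}. The first of these papers proposes a stronger statement.

\begin{conjecture}[Bennett, Cushman and Dudek \cite{BCD}]\label{conj:bcd}
For every $C>3/2$ and every $m=m(n)$, w.h.p.\ $G=G(n,m)$ satisfies $\tau(G)\le C\nu(G)$.
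\end{conjecture}

The constant $3/2$ cannot be lowered, because $\tau\sim m/2$ when $d\to\infty$ \cite{FR86}. Kahn and Park showed that $\tau\sim\nu$ for $d\le1/2$, so the conjecture holds there. For large fixed $d$, the best known cover has about $(1-e^{-d/2})m/2$ edges. To match it one needs a packing that misses an exponentially small fraction of the edges, and Theorem~\ref{thm:main} supplies one.

\begin{theorem}\label{thm:tuza}
Let $G=G(n,m)$.
\begin{enumerate}[(i)]
\item If $m\ge2.13\,n^{3/2}$, then w.h.p.\ $\tau(G)\le(3/2+o(1))\nu(G)$.
\item For every $m$, w.h.p.\ $\tau(G)\le1.7\,\nu(G)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:tuza} is proved in Section~\ref{sec:tuza}. We do not settle Conjecture~\ref{conj:bcd} in the remaining bounded range $1/2<d<18$.

\section{Rounding a fractional packing}\label{sec:round}

\subsection{Outline of the argument}

Locally, the triangles of the random graph look like the edges of a sparse random $3$-uniform hypergraph. Cooper, Frieze, Molloy and Reed \cite{CFMR} used the second moment method to show that a random $r$-regular $3$-uniform hypergraph has a perfect matching when $r\ge7$. We prove an analogue for the triangles of $G(n,p)$, which are far from independent.

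We first build a graph with a planted packing, one edge at a time, and bound its entropy from below. We then resample the packing given the graph and bound the entropy of the resulting pair of packings from above. Comparing the two bounds shows that the planted graph has relative entropy $o(m)$ with respect to $G(n,p)$. Concentration then transfers the packing to $G(n,p)$.

Several ingredients come from earlier work. Our entropy functional is the hypergraph form of one used by Bordenave and Caputo \cite{BC}. Second moment criteria of this kind for processes on Galton--Watson trees are due to Backhausz, Bordenave and Szegedy \cite{BBS}. Combining a weak second moment bound with concentration is an idea of Frieze \cite{Fri}. Related large deviation problems for triangles at this density are studied in \cite{JPPS,KwP}.

\subsection{Preliminaries}\label{sec:prelim}

Fix $d>0$ and put $p=\sqrt{d/n}$ and $m=p\binom n2$. Changing one edge changes $\nu$ and $\tau$ by at most one, so we may work with $G(n,p)$ in place of $G(n,m)$. For the same reason, Freedman's inequality \cite{Fre} gives
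\begin{equation}\label{eq:conc}
\P(|\nu-\E\nu|\ge\delta m)\le2\exp\left(-\frac{\delta^2m}{2+2\delta}\right).
\end{equation}
We write $H$ for entropy, $I$ for mutual information and $\KL$ for relative entropy. Logarithms are natural.

The \emph{triangle-tree} $\T_d$ is grown from a root edge. Every edge independently receives $\Po(d)$ child triangles, each with a new vertex and two new edges. The tree $\T_d^\triangle$ consists of a root triangle with independent copies of $\T_d$ attached to its three edges. By the Poisson property, the expected sum of a function over the triangles on the root of $\T_d$ is $d$ times its expectation in $\T_d^\triangle$.

Kahn and Park \cite[Section~3]{KP} proved that, given $uv\in G(n,p)$, the triangles within any fixed depth of $uv$ can be coupled to agree w.h.p.\ with those of $\T_d$. Their breadth-first exploration can also be started from the six edges of a given $6$-cycle, and it then yields six independent trees. Indeed, only boundedly many neighbourhoods are exposed, and these have size $(1+o(1))np$ and pairwise intersections $O(\log n)$.

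We will run processes in which every edge has a clock of bounded rate. When its clock rings, an edge reads and changes only the states of the edges in its own triangles. Information can cross a path of $r$ triangles only if at least $r/2$ clocks on that path ring in order. On a bounded time interval, the expected number of such chains ending at the root is at most $C^r/\lfloor r/2\rfloor!$. Hence the final state of an edge converges in law to that of the root of the tree, and the six edges of a $6$-cycle have asymptotically independent states. We call this \emph{locality}.

Next, fix $M\ge1$ and let $\Gamma=G(n,p')$ with $p'\sim Mp$. Triangles do not obey a counting lemma at this density, but copies of $K_{2,j}$ do.

\begin{lemma}\label{lem:count}
Fix a finite set of colours, an integer $J$ and $\eta>0$. There is $r_0$ such that w.h.p.\ every colouring of the ordered edges of $\Gamma$ admits an equipartition $V_1,\dots,V_r$, with $r\le r_0$, that has the following property. Let $\rho_{ik}(c)$ be the density of colour $c$ in $V_i\times V_k$. Fix $j\le J$ and colours $c_1,c_1',\dots,c_j,c_j'$. Then the number of tuples of distinct vertices $(u,v,w_1,\dots,w_j)\in V_i\times V_k\times V_{l_1}\times\dots\times V_{l_j}$ in which each $(u,w_a)$ has colour $c_a$ and each $(w_a,v)$ has colour $c_a'$ is
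\[
(n/r)^{j+2}\prod_{a=1}^j\rho_{il_a}(c_a)\rho_{l_ak}(c_a'),
\]
up to errors whose absolute values, summed over $i,k,l_1,\dots,l_j$, are at most $\eta n^2$.
\end{lemma}

\begin{proof}
Apply the multicolour sparse regularity lemma \cite{Koh}, starting from a partition into many intervals so that almost every pair of parts has a consistent orientation. We use the following theorem of Conlon, Gowers, Samotij and Schacht \cite[Theorem~1.6(ii)]{CGSS}. Let $F$ be strictly balanced and $p'\gg n^{-1/m_2(F)}$. Then w.h.p.\ every blow-up of $F$ in $\Gamma$, with equal parts of linear size and sufficiently regular pairs of a common density $\Omega(p')$, contains $1\pm\delta$ times the expected number of canonical copies of $F$.

The graph $K_{2,j}$ is strictly balanced with $m_2=2-1/j<2$, so the theorem applies. Unequal densities are handled by passing to random subgraphs of equal density. Finally, w.h.p.\ each edge of $\Gamma$ lies in $O(\sqrt n)$ copies of $K_{2,j}$ \cite{Spe}. Thus the copies that use an irregular pair or a sparse colour class contribute an arbitrarily small multiple of $n^2$. The same holds for copies with two vertices in one part.
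\end{proof}

A \emph{slot} is a pair $(e,T)$, where $e$ is an edge of the triangle $T$. Give the slots independent uniform labels in $[0,1]$. A \emph{rule} is a measurable function of the labelled edge--triangle incidence structure of $\T_d^\triangle$, invariant under isomorphism. Evaluating it at each triangle $T$ of $\T_d$ gives weights $x_T$. The rule is \emph{admissible} if almost surely
\[
x_T\in[0,1/7]\cup\{1\}\qquad\text{and}\qquad\sum_{T\ni e}x_T\le1
\]
for all $T$ and $e$. Its \emph{load} is the expectation of this sum at the root.

\begin{theorem}\label{thm:round}
If there is an admissible rule with load $\ell$, then w.h.p.\ $\nu(G(n,p))\ge(\ell-o(1))m/3$.
\end{theorem}

\subsection{Marked graphs}

Let $B$ be a finite set on which the symmetric group $S_3$ acts. A \emph{marking} $\bb$ of a graph assigns an element $b(u,v,w)\in B$ to each ordered triangle, compatibly with this action. If $b=b(u,v,w)$, we write $b'=b(u,w,v)$ and $b''=b(w,v,u)$. The \emph{star} of an ordered edge $(u,v)$ is the multiset $s_{uv}$ of the marks $b(u,v,w)$ over all common neighbours $w$.

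We give laws $\pi$ on stars the norm $\|\pi\|=\sum_s(1+|s|)|\pi(s)|$. Let $\cL$ be the compact set of laws under which $|s|$ is $\Po(d)$. For $\pi\in\cL$, let $dz(b)$ be the expected multiplicity of $b$, so that $z$ is a probability on $B$. Let $H_*(\pi)$ be the entropy of a uniformly random listing of $s$, conditional on $|s|$. The functional
\[
\Phi(\pi)=H_*(\pi)-\tfrac{2d}3H(z)
\]
is continuous on $\cL$.

Let $\Pi$ be the law of a Poisson multiset with intensity $dz$. Obtain $\pi_t$ and $\Pi_t$ from $\pi$ and $\Pi$ by keeping each element with probability $t^2$. Put
\[
h_t=\pi_t/\Pi_t,\qquad\pi_t^b(s)=\Pi_t(s)h_t(s+b).
\]
For $z(b)>0$, the measure $\pi_t^b$ is the law of the rest of the star as seen from an element $b$. Also $h_t(s)=\E h_1(s+s')$, where $s'$ is Poisson with intensity $d(1-t^2)z$. Therefore
\begin{equation}\label{eq:h}
\partial_th_t(s)=-2dt\sum_bz(b)\big(h_t(s+b)-h_t(s)\big).
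\end{equation}
Differentiating $\E_{\Pi_t}[h_t\log h_t]$ and using \eqref{eq:h} gives $\frac{\mathrm d}{\mathrm dt}\KL(\pi_t\|\Pi_t)=2dt\sum_bz(b)\KL(\pi_t^b\|\pi_t)$. Integrating the derivative of $t\KL(\pi_t\|\Pi_t)$, we obtain
\begin{equation}\label{eq:id}
\int_0^1\Big[\KL(\pi_t\|\Pi_t)+2dt^2\sum_bz(b)\KL(\pi_t^b\|\pi_t)\Big]\mathrm dt=\KL(\pi\|\Pi)=\tfrac d3H(z)-\Phi(\pi).
\end{equation}

For a random marked graph $(G,\bb)$ on $[n]$, define
\[
\cS(G,\bb)=H(\bb\mid G)-\KL(G\,\|\,G(n,p)).
\]
Let $\cK\subseteq\cL$ be compact. We call $(G,\bb)$ \emph{$\cK$-flat} if two conditions hold. First, $G$ can be coupled to be a subgraph of $\Gamma$ for some fixed $M$. Second, for every fixed $\eta>0$, w.h.p.\ all vertex sets $X,Y$ of size at least $\eta n$ span $(1+o(1))p|X||Y|$ ordered edges, and the empirical law of the stars of these edges is within $o(1)$ of $\cK$.

We will compare with the process in which each absent pair is added at rate $\omega(t)=p/(1-pt)$, for $0\le t\le1$. This process produces $G(n,p)$, with independent uniform arrival times on the edges.

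\subsection{Planting a marking}

\begin{lemma}\label{lem:plant}
Let $\pi\in\cL$ be invariant under reversing the edge, and let $z$ be positive and $S_3$-invariant. Suppose that $h_1$ is positive, and equals $1$ on all sufficiently large stars. Then for every $\eps>0$ there is a $\{\pi\}$-flat random marked graph with $\cS\ge(\Phi(\pi)-\eps-o(1))m$.
\end{lemma}

\begin{proof}
The function $\alpha_t(s,b)=h_t(s+b)/h_t(s)$ lies between two positive constants, and it has mean $1$ when $s$ has law $\pi_t$. Let $g_t(b_1,\dots,b_k)=h_t(b_1+\dots+b_k)\prod_iz(b_i)$. For each $k$ this is a probability on $B^k$. Take $K$ large, and set
\[
\gamma_t=\P(\Po(dt^2)\ge K),\qquad\tilde\alpha_t=\frac{\alpha_t-\gamma_t}{1-\gamma_t}>0.
\]
Start from the empty graph. At time $t$, an absent pair $uv$ with common neighbourhood $W$ is added at rate $\omega(t)R$ with marks $(b_w)_{w\in W}$ on its new triangles, where
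\begin{equation}\label{eq:R}
R=g_t\big((b_w)_{w\in W}\big)\prod_{w\in W}\tilde\alpha_t(s_{uw},b_w')\,\tilde\alpha_t(s_{wv},b_w'').
\end{equation}
Here the stars are those of the current graph, and the product is omitted if $|W|>K$. By symmetry, $R$ does not depend on the order of $u$ and $v$. The sum of $R$ over all choices of marks is at most a constant $M$. We may therefore realise the process by giving each pair a clock of rate $M\omega(t)$ and accepting each choice of marks with probability $R/M$. The pairs whose clocks ring form $\Gamma$, and locality applies with the tree $\T_{M^2d}$.

On the tree, let $\rho_t(s)/M$ be the probability that the root is present at time $t$ with star $s$. The branches at a triangle do not interact until the triangle is about to be completed. Hence a ringing edge sees a Poisson process of common neighbours, in which the pair of stars $(s',s'')$ has intensity $d\rho_t(s')\rho_t(s'')$. So $\rho_t$ satisfies a closed forward equation. Since the rates are bounded, this equation is Lipschitz in $\ell^1$ and has a unique solution.

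We check that $\rho_t=t\pi_t$ is the solution. With this choice $|W|$ is $\Po(dt^2)$ and each factor $\tilde\alpha_t$ has mean $1$. Thus new edges are born with star law $\pi_t$. An existing edge with star $s$ gains a triangle with mark $b$ at rate
\[
2dt\,z(b)\big((1-\gamma_t)\tilde\alpha_t(s,b)+\gamma_t\big)=2dt\,z(b)\,\alpha_t(s,b).
\]
Here we used that $h_t$ has mean $1$ after adding $b$ to a star of law $\Pi_t$, and that $h_t=1$ on stars of size at least $K$. By \eqref{eq:h}, these rates transport $\pi_t$. This verifies the equation, so $\rho_1=\pi$.

To prove flatness, fix $s$ and consider the matrix
\[
A_{uv}=\mathbf 1[uv\in\Gamma]\big(\mathbf 1[uv\in G,\ s_{uv}=s]-\pi(s)/M\big).
\]
In $\E\operatorname{tr}(AA^{\top})^3$, the $6$-cycles contribute $o(n^3)$ by locality, and the other closed walks contribute $O(n^{5/2})$. So w.h.p.\ $A$ has operator norm $o(\sqrt n)$, and its sum over every set $X\times Y$ is $o(m)$. Flatness follows from the edge distribution of $\Gamma$, because large stars make a uniformly small contribution in $\Gamma$.

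Finally, compare with the process that adds pairs at rate $\omega(t)$ and gives the triangles independent marks of law $z$. The relative entropy of the two trajectories is
\[
\E\int_0^1\omega(t)\sum_{uv\text{ absent}}\Big(\sum_{(b_w)}R\log\frac R{\prod_wz(b_w)}-\sum_{(b_w)}R+1\Big)\mathrm dt.
\]
By locality and the calculation above, this equals $m+o(m)$ times
\[
\int_0^1\Big[\KL(\pi_t\|\Pi_t)+2dt^2(1-\gamma_t)\sum_bz(b)\,\E_{\pi_t}\big[\tilde\alpha_t(\cdot,b)\log\tilde\alpha_t(\cdot,b)\big]\Big]\mathrm dt.
\]
As $K\to\infty$, the integral tends to the quantity in \eqref{eq:id}. Forgetting the arrival times can only decrease relative entropy. The relative entropy of the final marked graphs is
\[
-\cS-\E\sum_T\log z(b_T)=-\cS+\big(\tfrac d3H(z)+o(1)\big)m,
\]
and the lemma follows.
\end{proof}

\subsection{Bounding the entropy of a marking}

\begin{lemma}\label{lem:upper}
If $(G,\bb)$ is $\cK$-flat, then $\cS(G,\bb)\le(\max_{\cK}\Phi+o(1))m$.
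\end{lemma}

\begin{proof}
Fix a small $\eps>0$. We describe $(G,\bb)$ using rates like \eqref{eq:R} that are adapted to a regular partition.

\emph{Choosing the rates.} Let $\pi\in\cK$ and let $C$ be large. Put
\[
\alpha_t(s,b)=C^{-1}+\min\{C,\,h_t(s+b)/h_t(s)\},
\]
where an undefined ratio is read as $1$. For each $k$, let $g_t$ on $B^k$ be the law of a random listing of a star from $\pi_t$ of size $k$, mixed with the uniform law with weight $1/C$. We call $(g,\alpha)$ a \emph{test}. Writing $s_t$ for the $t^2$-thinning of $s$, define
\[
\varphi(s)=-\int_0^1\E\Big[\log g_t(s_t)+2\sum_{b\in s_t}\log\alpha_t(s_t-b,b)\Big]\mathrm dt.
\]
Then $|\varphi(s)|=O(1+|s|)$. By monotone convergence,
\[
\limsup_{C\to\infty}\E_\pi\varphi\le\int_0^1\Big[dt^2H(z)-\KL(\pi_t\|\Pi_t)-2dt^2\sum_bz(b)\KL(\pi_t^b\|\pi_t)\Big]\mathrm dt,
\]
and the right side is $\Phi(\pi)$ by \eqref{eq:id}. Also $\E_{\pi_t}\alpha_t(\cdot,b)\le1+1/C$. By compactness, there is a finite list of tests such that every law $\pi'$ sufficiently close to $\cK$ satisfies
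\begin{equation}\label{eq:test}
\E_{\pi'}\varphi\le\max_{\cK}\Phi+\eps,\qquad\E_{\pi'_t}\alpha_t(\cdot,b)\le1+\eps\quad\text{for all }t,b
\end{equation}
for some test on the list. From now on, $C$ is a bound for all the functions $\alpha$ on the list.

Choose $J$ large, then $K$ large, and then $\eta$ small. Colour each ordered edge of $\Gamma$ as \emph{absent} if it is not in $G$, as \emph{large} if its star has more than $K$ elements, and otherwise by its star. Take the partition given by Lemma~\ref{lem:count}. Let $\pi^{ik}$ be the empirical star law on $V_i\times V_k$. By flatness, w.h.p.\ we can assign to each ordered pair $(i,k)$ a test satisfying \eqref{eq:test} for $\pi^{ik}$. On the exceptional event we use uniform $g$ and $\alpha=1$, which contributes $o(m)$ below.

Define $R$ by \eqref{eq:R} with $\alpha$ in place of $\tilde\alpha$, never omitting the product. Each factor uses the test assigned to its own ordered edge. Then average $R$ over the two orders of $u$ and $v$. Let $\bar R_{uv}$ be the sum of $R$ over all choices of marks.

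Give the edges of $G$ independent uniform times, and let $G_t$ consist of those with time at most $t$. Consider the process with rates $\omega R$. Relative to timed $G(n,p)$ and counting measure on markings, it has density
\[
\prod_{e\in G}R_e\cdot\exp\Big(-\int_0^1\omega(t)\sum_{uv\notin G_t}(\bar R_{uv}-1)\,\mathrm dt\Big),
\]
where $R_e$ is evaluated at the arrival of $e$. There are $e^{O(n)}$ choices of partition and tests. Average the densities over these choices. Since relative entropy is nonnegative,
\begin{equation}\label{eq:gibbs}
\cS\le-\E\sum_{e\in G}\log R_e+\E\int_0^1\omega(t)\sum_{uv\notin G_t}(\bar R_{uv}-1)\,\mathrm dt+O(n).
\end{equation}

\emph{The first term.} By concavity, $\log R_e$ is at least the average of the logarithms for the two orders of $e$. An edge arriving at time $t$ sees the $t^2$-thinning of its final star. For a given triangle on an edge $f$, the probability that $f$ is present and another edge completes the triangle during $\mathrm dt$ is $2t^2\,\mathrm dt$. At that moment the other triangles on $f$ are present independently with probability $t^2$. Hence the first term in \eqref{eq:gibbs} is at most
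\[
\tfrac12\E\sum_{(u,v)}\varphi_{uv}(s_{uv})\le\big(\max_{\cK}\Phi+\eps+o(1)\big)m,
\]
where the sum is over ordered edges and $\varphi_{uv}$ belongs to the test of $(u,v)$.

\emph{The second term.} It suffices to show, uniformly in $t$, that the expected average of $\bar R_{uv}$ over all pairs is at most $1+O_d(\eps)$. Fix an ordered pair $(u,v)$ with common neighbourhood $W$ in $G_t$. For $Z\subseteq W$, let $F(Z)$ be the sum over marks of the rate for this order, computed using only the vertices of $Z$. Then $0\le F(Z)\le C^{2|Z|}$, and
\begin{equation}\label{eq:newton}
F(W)=\sum_{Y\subseteq W}\ \sum_{Z\subseteq Y}(-1)^{|Y\setminus Z|}F(Z).
\end{equation}
After summing over $(u,v)$, the terms with $|Y|=j$ form a weighted count of copies of $K_{2,j}$. Since $G\subseteq\Gamma$, the terms with $j>J$ have expected absolute sum at most $n^2\sum_{j>J}(4C^2M^2d)^j/j!$. This is at most $\eps n^2$ when $J$ is large.

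For $j\le J$, discard each copy that spans an extra edge of $\Gamma$, or has three vertices with a common neighbour outside the copy. The expected number of such copies is $O(n^2p+n^3p^3)=o(n^2)$. In any other copy, the presence and current star of different edges depend on disjoint sets of arrival times. So the expectation over the times factorises. Each factor is determined by the colour of the edge and its pair of parts, unless the edge is large. Large edges have density at most $(\P(\Po(d)>K)+o(1))p$ in every pair of parts. By Lemma~\ref{lem:count}, they contribute at most $\eps n^2$ when $K$ is large.

We can now evaluate \eqref{eq:newton} with Lemma~\ref{lem:count}. Up to a total error $O(\eps n^2)$, the result for $(u,v)\in V_i\times V_k$ is the expansion of $\E F(W)$ in the following model. Each part $V_l$ supplies $\Po(dt^2/r)$ common neighbours $w$, and the stars of $(u,w)$ and $(w,v)$ are independent with laws $\pi_t^{il}$ and $\pi_t^{lk}$. Since $g_t$ is a probability for each size, \eqref{eq:test} gives
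\[
\E F(W)\le\E(1+\eps)^{2|W|}=1+O_d(\eps)
\]
in this model. As $\eps$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Comparing two packings}

The number $1/7$ enters only through the next lemma.

\begin{lemma}\label{lem:pair}
Let $X$ and $X'$ be random subsets of a finite set, each of size at most one, with any joint law. Let $\sigma_i$ and $\sigma_i'$ indicate $i\in X$ and $i\in X'$. If $\E\sigma_i=\E\sigma_i'=x_i\in[0,1/7]\cup\{1\}$ for every $i$, then
\[
I(X;X')\ge\tfrac23\sum_iI(\sigma_i;\sigma_i').
\]
\end{lemma}

\begin{proof}
Write $D(r\|x)$ for the relative entropy of Bernoulli laws, and put $r_i=\P(i\in X'\mid i\in X)$. The events $i\in X$ are disjoint, so data processing gives $I(X;X')\ge\sum_ix_iD(r_i\|x_i)$. Fix $i$ and drop the subscript. We may assume that $0<x\le1/7$. With $r^*=x(1-r)/(1-x)$, we have
\[
I(\sigma;\sigma')=xD(r\|x)+(1-x)D(r^*\|x).
\]
It therefore suffices to show that $F(r)=xD(r\|x)-2(1-x)D(r^*\|x)$ is nonnegative on $[0,1]$. We have $F(x)=F'(x)=0$ and
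\[
F''(r)=\frac x{1-r}\left(\frac1r-\frac2{1-r^*}\right).
\]
This has the sign of $1-r^*-2r$, which decreases in $r$ and is positive at $r=x$. Thus $F$ is first convex and then concave, with $x$ in the convex part. It remains to check the endpoint:
\[
F(1)=x\log\frac1x-2(1-x)\log\frac1{1-x}\ge x\Big(\log\frac1x-2+x\Big)>0,
\]
because $\log7+1/7>2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}

We first reduce to finitely many types. Round the labels to $N$ equally likely values. The depth-$0$ type of a slot $(e,T)$ is its label. Its depth-$(r+1)$ type consists of its label and, for each other triangle $T'\ni e$, the label of $(e,T')$ and the depth-$r$ types of the other two slots of $T'$. If $e$ lies in more than $N$ triangles, we record this fact instead of the list.

Take $N=2^r$, and let $\hat x$ be the conditional expectation of the rule given the three depth-$r$ types of the root triangle. As $r\to\infty$, we have $\hat x\to x$ in $L^1$. Fix a small $\eta>0$. Replace $\hat x$ by $1$ if $\hat x>1/2$, and by $(\min\{\hat x,1/7\}-\eta)_+$ otherwise. Then give weight zero to all triangles on an edge that has total weight above $1$ or lies in more than $N$ triangles. The probability that this happens at the root tends to zero as $r\to\infty$. The new rule is admissible and depends only on the depth-$(r+1)$ types. Its load is arbitrarily close to $\ell$. So we may assume that $x_T$ is a function of the triple $\xi_T$ of types of $T$, with the depth and $N$ fixed.

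Mark each triangle with $\xi_T$ and a bit $\sigma_T$. Let $\pi$ be the following star law. The types are those at the root of $\T_d$. Given the types, at most one triangle gets $\sigma_T=1$, and $T$ is this triangle with probability $x_T$. Under the corresponding law $z$, the three types are independent and identically distributed, and the bit has conditional mean $x_T$. In particular $z$ is $S_3$-invariant. We take $B$ to be its support.

Let $\pi^0$ be the law of the types alone, and let $H_0$ be the entropy of one type. The types of the root's own slots are determined by their labels and by the other types in the star, which are independent. Therefore
\begin{equation}\label{eq:types}
\Phi(\pi^0)=d(2H_0+\log N)-\tfrac{2d}3\cdot3H_0=d\log N.
\end{equation}

Now let $\hat\pi\in\cL$ be any law for marks $(\xi,\sigma,\sigma')$ whose projections to $(\xi,\sigma)$ and $(\xi,\sigma')$ both equal $\pi$. Let $X$ and $X'$ be the sets of positions with bit $1$ in a random listing of the star. By the chain rule,
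\[
2\Phi(\pi)-\Phi(\pi^0)-\Phi(\hat\pi)=I(X;X'\mid\text{listed types})-\tfrac{2d}3I(\sigma_T;\sigma_T'\mid\xi_T).
\]
Apply Lemma~\ref{lem:pair} conditionally on the listed types. Mutual information is convex in the joint law when the marginals are fixed, and here the marginals depend only on $\xi_T$. So the right side is nonnegative, and
\begin{equation}\label{eq:pair}
\Phi(\hat\pi)\le2\Phi(\pi)-d\log N.
\end{equation}

We can approximate $\pi$ arbitrarily well by a law $\tilde\pi$ that has the same $z$ and satisfies the hypotheses of Lemma~\ref{lem:plant}. First mix $\pi$ with a small multiple of $\Pi$. Then replace the law on stars of very large size by that of $\Pi$. Finally, correct the small resulting change in $z$ by adjusting the probabilities of the one-element stars.

Fix $\eps>0$, and take $\tilde\pi$ sufficiently close to $\pi$. Lemma~\ref{lem:plant} gives a $\{\tilde\pi\}$-flat marked graph $(G,\xi,\sigma)$. Writing $\Delta=\KL(G\|G(n,p))$, for large $n$ we have
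\begin{equation}\label{eq:one}
H(\xi\mid G)+H(\sigma\mid G,\xi)-\Delta\ge(\Phi(\pi)-\eps)m.
\end{equation}
Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $(G,\xi)$. Then $(G,\xi,\sigma,\sigma')$ is $\cK$-flat, where $\cK$ is the set of laws whose two projections equal $\tilde\pi$. By compactness, \eqref{eq:pair} holds on $\cK$ with an error that tends to zero as $\tilde\pi\to\pi$. Lemma~\ref{lem:upper} thus gives
\begin{equation}\label{eq:two}
H(\xi\mid G)+2H(\sigma\mid G,\xi)-\Delta\le(2\Phi(\pi)-d\log N+\eps)m.
\end{equation}

Call an edge \emph{faulty} if its star is outside the support of $\pi$. W.h.p.\ the faulty edges and their slots number at most $(\|\tilde\pi-\pi\|+o(1))m$. Suppose we know $G$, all the labels, the faulty edges and the types of their slots. Then we can recover every type by induction on the depth. Hence $H(\xi\mid G)\le(d\log N+\eps)m$. Subtracting \eqref{eq:two} from twice \eqref{eq:one} now yields $\Delta\le4\eps m$.

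The triangles with $\sigma_T=1$ and no faulty edge are edge-disjoint. So w.h.p.\ $\nu(G)\ge(\ell/3-\eps)m$. An event of probability $1-o(1)$ for $G$ has probability at least $\exp(-(1+o(1))(\Delta+\log2))\ge e^{-5\eps m}$ for $G(n,p)$. By \eqref{eq:conc}, it follows that
\[
\E\nu(G(n,p))\ge\big(\ell/3-O(\sqrt\eps)\big)m.
\]
Letting $\eps\to0$ and using \eqref{eq:conc} once more proves the theorem. \qed

\section{Finding the triangle packings}\label{sec:pack}

\subsection{A fractional packing}

We construct an admissible rule from a distributional fixed point, in the spirit of Aldous and Steele \cite{AS}. Put $P(s)=\P(\Po(s)\le6)$, and let $\bar P[a,b]$ be the average of $P$ on $[a,b]$. Note that $\int_s^\infty P=\E(7-\Po(s))_+$.

\begin{lemma}\label{lem:frac}
For $d\ge18$ there is an admissible rule with load at least $1-u(d)$, where $u(d)$ satisfies parts (ii) and (iii) of Theorem~\ref{thm:main}.
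\end{lemma}

\begin{proof}
Let $\delta=P(d)$. An edge is \emph{poor} if it lies in at most six triangles. A poor edge \emph{claims} the triangle whose slot at that edge has the smallest label, if there is one. A slot $(e,T)$ is \emph{blocked} if $e$ is poor, or if some other triangle on $e$ is claimed by an edge other than $e$. In $\T_d^\triangle$, a given edge claims the root triangle with probability $\kappa\le\delta/d$. Hence a given slot is blocked with probability at most $3\delta$.

\emph{Messages.} Give each slot an additional independent uniform rank. Each slot will send a message in $\{0,1,2,3\}$. Suppose that the two slots of $T$ other than $(e,T)$ send $i\le j$. If $i=0$, then $T$ has no class at $e$. Otherwise $T$ has class $1$ at $e$ if $j=3$, class $2$ if $i=j=2$, and class $3$ in the remaining cases. The edge $e$ orders its triangles that have a class, first by class and then by rank.

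A blocked slot sends $0$. An unblocked slot $(e,T)$ sends the largest $k\in\{1,2,3\}$ such that $T$ would be among the first seven at $e$ if it had class $k$. It sends $0$ if there is no such $k$. The message depends only on the branch at $e$ away from $T$ and on the slot's own label and rank.

A triangle is \emph{selected} if its three messages are nonzero, and either one of them is $3$ or all of them are $2$. Equivalently, it has a class $k$ at $e$ and $(e,T)$ sends at least $k$. If $e$ lies in a claimed triangle, then no triangle on $e$ is selected. Otherwise, the selected triangles on $e$ are exactly the first seven that have a class, or all of them if there are fewer than seven.

\emph{A fixed point.} Suppose that the incoming slots are independent. Each claims its triangle with probability $\kappa$, in which case it sends $0$. Each sends a nonzero message with probability $c$, sends $2$ with probability $p_2$, and sends $3$ with probability $p_3$. The number of triangles of class at most $k$ is then $\Po(\lambda_k)$, where
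\[
\lambda_1=dp_3(2c-p_3),\qquad\lambda_2=\lambda_1+dp_2^2,\qquad\lambda_3=dc^2.
\]
Put $\lambda_0=0$. The probability $q_k$ that the outgoing message is at least $k$ is a continuous function of $(c,p_2,p_3)$, and
\begin{equation}\label{eq:qk}
\bar P[\lambda_{k-1},\lambda_k]-3\delta\le q_k\le\bar P[\lambda_{k-1},\lambda_k].
\end{equation}
We seek a fixed point of $(c,p_2,p_3)\mapsto(q_1,q_2-p_3,q_3)$ in the box
\[
0.995\le c\le1-\kappa,\qquad\sqrt{6.7/d}\le p_2\le0.9,\qquad0\le p_3\le1/d.
\]
In this box $\lambda_1\le2$ and $\lambda_3\ge0.99d$. We use the estimates
\begin{equation}\label{eq:nums}
3\delta<0.0032,\qquad\bar P[0,2]>0.999,\qquad\int_2^\infty P\ge5,\qquad\int_{8.6}^\infty P<\tfrac12
\end{equation}
from the Appendix. They give $0.995<q_1\le1-\kappa$ and
\begin{equation}\label{eq:q2}
q_2-p_3\ge\frac{4.5}{dp_2^2}-3\delta-\frac1d.
\end{equation}
When $dp_2^2=6.7$, the right side exceeds $0.612>\sqrt{6.7/18}\ge p_2$. When $p_2=0.9$, we have $q_2\le7/(dp_2^2)<0.9$. When $p_3=1/d$, we have $\lambda_2\ge8.6$, and so
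\[
0\le q_3\le\frac{1/2}{0.99d-8.6}<\frac1d.
\]
Thus on each face of the box the map does not move the corresponding coordinate outwards. The Poincar\'e--Miranda theorem gives a fixed point.

\emph{The rule.} Generate the claims and messages at depth $r$ independently from the fixed-point law, and propagate them towards the root. The resulting laws are consistent as $r$ varies. They define a joint law of the labelled tree and all messages directed towards the root.

Give weight $1$ to each claimed triangle that shares no edge with another claimed triangle. Give every other triangle $1/7$ times the conditional probability, given the labelled tree, that it is selected. Re-rooting $\T_d$ at a triangle on its root gives the construction on $\T_d^\triangle$. Since at most seven triangles are selected at any edge, the rule is admissible.

There are three ways to lose load at the root. First, the root lies in no triangle with probability $e^{-d}$.

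Second, it may lie in a claimed triangle that meets another one. Given that $e$ claims $T$, this requires that another slot of $T$ is blocked, or that one of the at most five other triangles on $e$ is claimed. The probability is at most $6\delta+10\kappa\le7\delta$. So this loss is at most $3d\kappa\cdot7\delta\le21\delta^2$.

Third, the root may lie in no claimed triangle and have $K\ge7$ triangles, of which only $A<7$ have a class. As $A\le K$ always, this loss is at most
\[
\tfrac17\E\big[(7-A)_+-(7-K)_+\big]=\tfrac17\int_{\lambda_3}^dP.
\]
Since $P(\lambda_3)\le e^{d-\lambda_3}\delta$, we may take
\begin{equation}\label{eq:u}
u(d)=e^{-d}+21\delta^2+\tfrac17(d-\lambda_3)e^{d-\lambda_3}\delta.
\end{equation}
Using $d-\lambda_3\le0.01d$, we check in the Appendix that $u(d)\le\frac12e^{-d/2}$.

Finally, at the fixed point \eqref{eq:q2} gives $p_2\ge2.5/(dp_2^2)$, so $\lambda_2=\Omega(d^{1/3})$. Then \eqref{eq:qk} gives $p_3\le P(\lambda_2)=e^{-\Omega(d^{1/3})}$ and
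\[
1-c\le3\delta+\lambda_1\le3\delta+2dp_3=e^{-\Omega(d^{1/3})}.
\]
Hence $d-\lambda_3=e^{-\Omega(d^{1/3})}$. As $\delta=O(d^6e^{-d})$, part (iii) follows from \eqref{eq:u}.
\end{proof}

\subsection{The pendant process}

For smaller $d$ we build the packing directly. A triangle is \emph{available} if none of its edges is covered. Every edge has a Poisson clock of rate one. When the clock of an edge rings and the edge lies in exactly one available triangle, it \emph{picks} that triangle, which is added to the packing. Define
\[
L(d)=\int_0^1\frac{3dq^2}{1+2dq^2+2dq(1-q)/(1+2dq)}\,\mathrm dq.
\]

\begin{lemma}\label{lem:pend}
For $0<d\le11/2$, the pendant process eventually covers the root of $\T_d$ with probability at least $L(d)$. Consequently, w.h.p.\ $\nu(G(n,p))\ge(L(d)-o(1))m/3$.
\end{lemma}

\begin{proof}
While a triangle $T$ is available, its three branches evolve independently. Consider the branch at an edge $f$ of $T$, and regard $T$ as available until $f$ is covered within the branch or picks $T$. Let $q(t)$ be the probability that neither has happened by time $t$. Let $q_0(t)$ be the probability that, in addition, $f$ has no available child triangle.

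The edge $f$ never picks a child, so its children behave independently until $f$ is covered. Those available at time $t$ have intensity $dq^2$, and children are picked with intensity $2dqq_0\,\mathrm dt$. Let $\theta(t)$ be the probability that no child has been picked by time $t$, computed as if $f$ never picked $T$. The edge $f$ can pick $T$ only after losing all its available children. Therefore
\[
\theta'=-2dqq_0\theta,\qquad q'=\theta'-q_0,\qquad q=q_0+\theta(1-e^{-dq^2}),
\]
with $q(0)=\theta(0)=1$. Put $w=\theta-q$. Then $w'=q_0$ and $q'=-q_0(1+2dq(q+w))$. Regarding $w$ as a function of $q$, we find
\[
0\le w\le\int_q^1\frac{\mathrm ds}{1+2ds^2}=\frac1{\sqrt{2d}}\arctan\frac{\sqrt{2d}\,(1-q)}{1+2dq}\le\frac{1-q}{1+2dq}.
\]
We verify in the Appendix that
\begin{equation}\label{eq:feas}
(1-q)(e^{dq^2}-1)<q(1+2dq)\qquad(0<q\le1,\ 0<d\le11/2).
\end{equation}
Hence $q_0=e^{-dq^2}\big(q-w(e^{dq^2}-1)\big)$ stays bounded away from zero as long as $q$ does. Since $q'\le-q_0$, it follows that $q\to0$.

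The root triangle of $\T_d^\triangle$ is picked at rate $3q^2q_0$. So the root of $\T_d$ is covered with probability
\[
\int_0^\infty3dq^2q_0\,\mathrm dt=\int_0^1\frac{3dq^2}{1+2dq(q+w)}\,\mathrm dq\ge L(d).
\]
The last assertion follows by stopping at a large fixed time and using locality and \eqref{eq:conc}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Parts (ii) and (iii) follow from Lemma~\ref{lem:frac} and Theorem~\ref{thm:round}.

For (i), call each triangle \emph{light} independently with probability $\beta=(d-11/2)/(12d)$. Run the random greedy packing on the light triangles. By \cite[Section~5]{KP}, the root stays uncovered with probability
\[
q=(1+2d\beta)^{-1/2}=\sqrt{12/(2d+1)}.
\]
On the tree, edges connected by triangles that are not light belong to different light components. They therefore stay uncovered independently. So, given that the root is uncovered, its component of remaining triangles is $\T_\lambda$ with $\lambda=d(1-\beta)q^2=11/2$.

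Now run the pendant process on these triangles. The root finally stays uncovered with probability at most $q(1-L(11/2))$. Since $L(11/2)>0.845$, this is less than $0.54(2d+1)^{-1/2}$. Locality and \eqref{eq:conc} complete the proof. \qed

\section{Proof of Theorem~\ref{thm:tuza}}\label{sec:tuza}

By passing to subsequences, we may assume that $4m^2/n^3\to d\in[0,\infty]$.

If $d=\infty$, then w.h.p.\ $\nu\sim m/3$ by \cite{KP}. Also $\tau\le m/2$, as we may delete the edges outside a largest cut. If $0<d\le1/2$, then w.h.p.\ $\tau\sim\nu$, again by \cite{KP}. If $d=0$, the expected number of pairs of triangles sharing an edge is $o(\mu)$, where $\mu$ is the expected number of triangles. When $\mu$ is bounded, w.h.p.\ there is no such pair. When $\mu\to\infty$, w.h.p.\ there are $(1+o(1))\mu$ triangles. In both cases $\tau\le(1+o(1))\nu$.

For $1/2<d<\infty$ we use two known covers. Kahn and Park \cite{KP} proved that w.h.p.\ $\tau\le(U_1(d)+o(1))m/2$, where
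\[
U_1(d)=1-\exp\left(-\tfrac d2(1+e^{-d})\right).
\]
Bennett, Cushman and Dudek \cite[Section~3]{BCD} used the triangle-free process to show that w.h.p.\ $\tau\le(U_2(d)+o(1))m/2$. In our notation,
\[
U_2(d)=2(1-a),\qquad\text{where}\quad\int_0^ae^{ds^2}\,\mathrm ds=1.
\]

For $d\ge11/2$ we have $U_1(d)\le1-0.98e^{-d/2}$. If $m\ge2.13n^{3/2}$, then $d>18$, and Theorem~\ref{thm:main}(ii) gives $U_1(d)<1-u(d)$. Thus w.h.p.\ $\tau\le\frac32\nu$, which proves (i).

For (ii), by Lemma~\ref{lem:pend} and Theorem~\ref{thm:main}(i) it suffices to show that
\begin{align}
U_2(d)&<\tfrac{17}{15}L(d)&&\text{for }1/2\le d\le11/2,\label{eq:c1}\\
1-0.98e^{-d/2}&<\tfrac{17}{15}\big(1-0.54(2d+1)^{-1/2}\big)&&\text{for }d\ge11/2.\label{eq:c2}
\end{align}
Both inequalities are verified in the Appendix. \qed

\section{Concluding remarks}

Conjecture~\ref{conj:bcd} now remains to be proved only for $1/2<d<18$, that is, for $0.35<m/n^{3/2}<2.13$. In this range many edges lie in fewer than seven triangles, so weights of at most $1/7$ are too restrictive. The proof of Theorem~\ref{thm:round} allows larger weights whenever the inequality of Lemma~\ref{lem:pair} holds at every edge. A version of that lemma that gains from the unused capacity of an edge would narrow the range further.

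Theorem~\ref{thm:main}(iii) determines the first-order loss for large $d$. We expect that the fractional packing number $\nu^*$ gives the exact answer there.

\begin{conjecture}
There is $d_0$ such that if $m\ge\frac12\sqrt{d_0}\,n^{3/2}$, then w.h.p.\ $\nu(G(n,m))\sim\nu^*(G(n,m))$.
\end{conjecture}

\appendix
\section{Calculations}

\emph{The estimates in Lemma~\ref{lem:frac}.} From $P(s)=e^{-s}\sum_{j\le6}s^j/j!$ and $\int_s^\infty P=e^{-s}\sum_{j\le6}(7-j)s^j/j!$ we obtain
\[
P(18)<1.044\cdot10^{-3},\qquad5<\int_2^\infty P<5.002,\qquad\int_{8.6}^\infty P<0.497.
\]
These give \eqref{eq:nums}. Now replace $d-\lambda_3$ by $0.01d$ in \eqref{eq:u}. At $d=18$ the result is less than $5.6\cdot10^{-5}<\frac12e^{-9}$. After multiplication by $e^{d/2}$, each term is a positive combination of the functions $e^{-d/2}$, $d^je^{-3d/2}$ with $j\le12$, and $d^je^{-0.49d}$ with $j\le7$. All of these decrease for $d\ge18$.

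\emph{Inequality \eqref{eq:feas}.} Put $E(q)=(e^{dq^2}-1)/(dq^2)$. We need $(1-q)E(q)<2+1/(dq)$. By monotonicity we may take $d=11/2$, and then the right side exceeds $2.18$. The function $E(q)=\int_0^1e^{dq^2s}\,\mathrm ds$ is log-convex, with $E(0)=1$, $E(0.8)<9.32$ and $E(1)<44.4$. Hence $E(q)\le e^{2.8q}$ on $[0,0.8]$, and $E(q)\le44.4e^{-7.7(1-q)}$ on $[0.8,1]$. It follows that
\[
(1-q)E(q)\le\max\left\{\frac{e^{1.8}}{2.8},\frac{44.4}{7.7e}\right\}<2.17.
\]

\emph{Inequality \eqref{eq:c1}.} For fixed $q$, the integrand of $L$ is the reciprocal of a sum of reciprocals of positive affine functions of $d$. So $L$ is concave. It is the integral of a rational function,
\[
L(d)=\int_0^1\frac{3dq^2(1+2dq)}{1+4dq+4d^2q^3}\,\mathrm dq,
\]
and numerical quadrature gives $L(1/2)=0.300\ldots$, $L(2)=0.610\ldots$ and $L(11/2)=0.846\ldots$. We use only the lower bounds $0.29$, $0.607$ and $0.845$. They show that $\frac{17}{15}L$ exceeds $0.328$, $0.687$ and $0.957$ at these three points.

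For $U_2$, put $y=da^2$. Then $1/a=\sum_{j\ge0}y^j/(j!(2j+1))$. As $d$ increases, $y$ increases and $a$ decreases. Since
\[
U_2'(d)=2a^3\int_0^1s^2e^{-y(1-s^2)}\,\mathrm ds=\frac{a-e^{-y}}d,
\]
the function $U_2$ is concave. Its tangent at the point with parameter $y$ has intercept $2-3a+e^{-y}$ and slope $(a-e^{-y})a^2/y$. For $y=0.7$ we have $a=0.7741\ldots$, and for $y=1.4$ we have $a=0.5711\ldots$. These two tangents give
\[
U_2(d)\le\min\{0.18+0.24d,\ 0.534+0.076d\}.
\]
The first line takes the values $0.30$ and $0.66$ at $d=1/2$ and $d=2$. The second takes the values $0.686$ and $0.952$ at $d=2$ and $d=11/2$. The concavity of $L$ now gives \eqref{eq:c1}.

\emph{Inequality \eqref{eq:c2}.} It suffices to show that $0.54(2d+1)^{-1/2}<\frac2{17}+0.86e^{-d/2}$. The tangents to $e^{-d/2}$ at $d=7$ and $d=8.5$ give
\[
0.86e^{-d/2}\ge\max\{0.0129(9-d),\ 0.0061(10.5-d),\ 0\}.
\]
We use these three bounds on $[5.5,7.5]$, $[7.5,10.5]$ and $[10.5,\infty)$ respectively. The left side is convex and decreasing, so only the endpoints need checking. At $d=5.5$, $7.5$ and $10.5$, the left side is at most $0.156$, $0.135$ and $0.116$. The corresponding lower bounds for the right side exceed $0.162$, $0.1359$ and $0.117$.

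\end{document}
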